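\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[An integral projector for the sextic Fermat surface]{An integral projector on the transcendental lattice of the sextic Fermat surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auel, B\"ohning and Graf von Bothmer that the transcendental lattice of the sextic Fermat surface splits as an integral polarized Hodge structure. The splitting is given by the projector $2+g+g^{-1}$, where $g$ is an automorphism of order six. The same projector exists on a family of sextics with varying periods, so the rigidity form of Kulikov's conjecture is false as well.
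\end{abstract}

\maketitle

\section{Introduction}
\label{sIntroduction}

The rationality problem for cubic fourfolds leads to a question about surfaces. When a birational map from $\P^4$ to a cubic fourfold is resolved, the transcendental cohomology of the cubic has to come from the surfaces that are blown up. Kulikov \cite{Kulikov} used this to deduce the irrationality of the very general cubic fourfold from the following statement about the transcendental lattice $T_S$ of a surface $S$.

\begin{conjecture}[Kulikov {\cite[p.~59]{Kulikov}}]
\label{cKulikov}
There is no smooth complex projective surface $S$ for which $T_S$ is an orthogonal direct sum of two nonzero integral Hodge substructures.
\end{conjecture}

Splittings over $\Q$ are easy to produce by averaging over a finite group of automorphisms. The difficulty is that averaging introduces denominators. Nevertheless, Auel, B\"ohning and Graf von Bothmer found a counterexample.

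\begin{theorem}[{\cite[Thm.~1.2]{ABB}}]
\label{tMain}
For the surface $S=\{x_0^6+x_1^6+x_2^6+x_3^6=0\}$ in $\P^3$, the lattice $T_S$ is decomposable as an integral polarized Hodge structure.
\end{theorem}

Their proof starts from the presentation of the primitive homology and its intersection form due to Pham \cite{Pham} and Looijenga \cite{Looijenga}. They construct twenty explicit classes, compute their Gram matrix, and check modulo $2$ and $3$ that these classes generate $T_S$. The calculations are verified with Macaulay2. We know of no other proof in the literature.

\medskip

The proof given here needs no description of the lattice. Let $\zeta$ be a primitive sixth root of unity and let $g=\operatorname{diag}(\zeta,\zeta,1,1)$. The eigenvalues of $g$ on the holomorphic $2$-forms of $S$ are $\zeta^2,\zeta^3,\zeta^4$, so those of
\[
p=2+g+g^{-1}
\]
are $1,0,1$. A Hodge endomorphism of $T_S$ is determined by its effect on holomorphic $2$-forms. Hence $p$ is a nontrivial orthogonal projector on $T_S$, and it is visibly integral. Section~\ref{sGeneral} contains the linear algebra, and Section~\ref{sSextic} the computation of the eigenvalues. There we also recover the finer splitting into four summands found in \cite{ABB}. We do not rederive the Gram matrices of these summands, which Theorem~\ref{tMain} does not require.

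\medskip

The argument applies unchanged to every smooth sextic $f(x_0,x_1)+h(x_2,x_3)=0$. In Section~\ref{sRigidity} we use this to disprove the modified conjecture proposed in \cite[\S4]{ABB}, according to which counterexamples to Conjecture~\ref{cKulikov} do not move in families.

\medskip

The ingredients are classical. Lemma~\ref{lFaithful} is a standard tool for K3 surfaces, used by Nikulin \cite{Nikulin} and Zarhin \cite{Zarhin}; see \cite[Ch.~3]{Huybrechts}. Decomposing differential forms under diagonal automorphisms is the usual approach to Fermat varieties \cite{Shioda}, \cite{Beauville}. What we add is the integral projector, to which we were led by the characters of the summands listed in \cite[\S3]{ABB}. For the irrationality of the very general cubic fourfold, by a method independent of Kulikov's conjectures, we refer to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}.

\section{Integral polarized Hodge structures and automorphisms}
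\label{sGeneral}

Let $S$ be a smooth complex projective surface, and let $Q$ be the cup product on $H=H^2(S,\Z)/(\mathrm{torsion})$. The algebraic and transcendental lattices are
\[
A_S=H\cap H^{1,1},\qquad T_S=A_S^{\perp}\subset H .
\]
By the Hodge index theorem, $Q$ is nondegenerate on $A_S$. Hence it is nondegenerate on $T_S$, and
\begin{equation}
\label{eNoHodge}
T_S\cap H^{1,1}=T_S\cap A_S=0 .
\end{equation}
Since $H^{2,0}$ and $H^{0,2}$ are orthogonal to $A_S$, we have the Hodge decomposition
\[
T_S\otimes\C=H^{2,0}\oplus T^{1,1}\oplus H^{0,2},\qquad T^{1,1}=(T_S\otimes\C)\cap H^{1,1}.
\]

\begin{definition}
The integral polarized Hodge structure $T_S$ is \emph{decomposable} if $T_S=T'\oplus T''$ for two nonzero, mutually orthogonal sublattices that are Hodge substructures. A \emph{Hodge endomorphism} of $T_S$ is a $\Z$-linear map $T_S\to T_S$ whose complexification preserves $H^{2,0}$, $T^{1,1}$ and $H^{0,2}$.
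\end{definition}

\begin{lemma}
\label{lFaithful}
A Hodge endomorphism $\varphi$ of $T_S$ that vanishes on $H^{2,0}$ is zero.
\end{lemma}

\begin{proof}
As $\varphi$ commutes with complex conjugation, it also vanishes on $H^{0,2}$. So $\varphi(T_S)$ lies in $T_S\cap H^{1,1}$, which is zero by \eqref{eNoHodge}.
\end{proof}

Pullback by an automorphism $g$ of $S$ preserves $H$, $Q$ and the Hodge decomposition. It therefore induces a Hodge isometry of $T_S$, which we again denote by $g$.

\begin{proposition}
\label{pProjector}
Let $g$ be an automorphism of $S$ of finite order. Suppose that each eigenvalue of $g$ on $H^{2,0}$ is either $-1$ or a primitive cube root of unity. Then $p=2+g+g^{-1}$ is a self-adjoint idempotent Hodge endomorphism of $T_S$, and
\[
T_S=pT_S\oplus(1-p)T_S
\]
is an orthogonal direct sum of integral Hodge substructures. If eigenvalues of both kinds occur, then $T_S$ is decomposable.
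\end{proposition}

\begin{proof}
The space $H^{2,0}$ has a basis of eigenvectors of $g$. On one with eigenvalue $\lambda$, the Hodge endomorphism $p$ acts by
\[
2+\lambda+\lambda^{-1}=
\begin{cases}
1 & \text{if $\lambda$ is a primitive cube root of unity,}\\
0 & \text{if $\lambda=-1$.}
\end{cases}
\]
Thus $p^2-p$ vanishes on $H^{2,0}$, and $p^2=p$ by Lemma~\ref{lFaithful}. This gives the direct sum decomposition over $\Z$. The summands are Hodge substructures because they are images of Hodge endomorphisms. The adjoint of the isometry $g$ is $g^{-1}$, so $p$ is self-adjoint, and
\[
Q\bigl(px,(1-p)y\bigr)=Q\bigl(x,(p-p^2)y\bigr)=0\qquad\text{for all } x,y\in T_S .
\]
If eigenvalues of both kinds occur, then $p\neq0,1$, so both summands are nonzero.
\end{proof}

\section{The Fermat sextic}
\label{sSextic}

Theorem~\ref{tMain} is a special case of the following statement.

\begin{proposition}
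\label{pSextics}
Let $S\subset\P^3$ be a smooth surface with equation
\[
F=f(x_0,x_1)+h(x_2,x_3)=0,
\]
where $f$ and $h$ are binary forms of degree six. Then $T_S$ is decomposable.
\end{proposition}

\begin{proof}
Put $\Omega=\sum_i(-1)^i x_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_3$. By adjunction, $H^{2,0}$ has a basis consisting of the residues
\[
\omega_m=\Res_S\frac{m\,\Omega}{F},
\]
where $m$ runs over the ten monomials of degree two. The linear map
\[
g(x_0,x_1,x_2,x_3)=(\zeta x_0,\zeta x_1,x_2,x_3)
\]
fixes $F$, so it defines an automorphism of $S$. It multiplies $\Omega$ by $\det g=\zeta^2$. If $m$ has degree $k\in\{0,1,2\}$ in the variables $x_0,x_1$, then
\[
g^*\omega_m=\zeta^{k+2}\,\omega_m .
\]
The eigenvalues of $g$ on $H^{2,0}$ are therefore $\zeta^3=-1$ and the primitive cube roots of unity $\zeta^2,\zeta^4$, and all three occur. Proposition~\ref{pProjector} applies.
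\end{proof}

Taking $f=x_0^6+x_1^6$ and $h=x_2^6+x_3^6$ proves Theorem~\ref{tMain}. The rest of the paper is not needed for that theorem.

\begin{remark}
The involution $g^3$ and the automorphism $g^2$ of order three each split $T_S\otimes\Q$. The two splittings agree on $H^{2,0}$, so they coincide:
\[
1-p=\tfrac12(1-g^3)=\tfrac13(1+g^2+g^4)\qquad\text{on } T_S\otimes\Q .
\]
The denominator of this projector thus divides both $2$ and $3$, which explains why it is integral.
\end{remark}

On the Fermat sextic the variables can be paired in three ways. Using all three gives the finer splitting of \cite[Prop.~3.4]{ABB}.

\begin{proposition}
\label{pFour}
For the Fermat sextic there is an orthogonal decomposition into integral Hodge substructures $T_S=L_0\oplus L_1\oplus L_2\oplus L_3$, where $L_j^{2,0}$ is spanned by the $\omega_m$ with $m\in M_j$, and
\begin{align*}
M_0&=\{x_0^2,x_1^2,x_2^2,x_3^2\}, & M_1&=\{x_0x_1,\,x_2x_3\},\\
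M_2&=\{x_0x_2,\,x_1x_3\}, & M_3&=\{x_0x_3,\,x_1x_2\}.
\end{align*}
\end{proposition}

\begin{proof}
For $j=1,2,3$, let $g_j$ multiply $x_0$ and $x_j$ by $\zeta$ and fix the other two coordinates. The operators $p_j=2+g_j+g_j^{-1}$ commute and are self-adjoint. By the computation above, $p_j$ fixes $\omega_m$ when $m$ has even degree in $x_0,x_j$, that is, when $m\in M_0\cup M_j$, and kills $\omega_m$ otherwise. Put
\[
e_0=p_1p_2,\qquad e_j=p_j-e_0\quad(j=1,2,3).
\]
For $0\le j\le 3$, the self-adjoint Hodge endomorphism $e_j$ fixes $\omega_m$ if $m\in M_j$ and kills it otherwise. The relations $e_j^2=e_j$, $e_ie_j=0$ for $i\ne j$, and $\sum_j e_j=1$ thus hold on $H^{2,0}$. By Lemma~\ref{lFaithful} they hold on $T_S$, and we take $L_j=e_jT_S$.
\end{proof}

\begin{remark}
For $m=\prod x_i^{a_i}$, the group $\mu_6^4$ acts on $\omega_m$ through the character with exponents $(a_0+1,\dots,a_3+1)$. Accordingly, $L_0,\dots,L_3$ are the lattices called $L_{(1,1,1,3)}$, $L_{(1,1,2,2)}$, $L_{(1,2,1,2)}$, $L_{(1,2,2,1)}$ in \cite{ABB}.
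\end{remark}

\section{Failure of rigidity}
\label{sRigidity}

Following a suggestion of Kulikov, Auel, B\"ohning and Graf von Bothmer proposed a weaker conjecture and showed that it would still suffice for the application to cubic fourfolds.

\begin{conjecture}[{\cite[Conj.~4.1]{ABB}}]
\label{cRigid}
A family of smooth projective surfaces is isotrivial whenever the transcendental lattice of its very general member is decomposable.
\end{conjecture}

For that application it is the variation of the Hodge structure that matters, rather than that of the surface. A variant, stated in \cite[Conj.~1.3]{Pedrini}, therefore asks only that each family give rise to at most countably many decomposable Hodge structures $T_S$. Both statements are false.

\begin{theorem}
\label{tFamily}
For $t\in\C\smallsetminus\{\pm2\}$, the surface
\[
S_t=\{x_0^6+t\,x_0^3x_1^3+x_1^6+x_2^6+x_3^6=0\}\subset\P^3
\]
is smooth and $T_{S_t}$ is decomposable. The Hodge structures $T_{S_t}$ fall into uncountably many isomorphism classes.
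\end{theorem}

We use Griffiths' description of the derivative of the period map \cite[Ch.~6]{Voisin}. Let $\{F=0\}\subset\P^3$ be a smooth surface of degree $d$, with Jacobian ring $R=\C[x_0,\dots,x_3]/(\partial F/\partial x_0,\dots,\partial F/\partial x_3)$. Residues give isomorphisms $R_{d-4}\simeq H^{2,0}$ and $R_{2d-4}\simeq H^{1,1}_{\mathrm{prim}}$. For a form $G$ of degree $d$, the derivative at $t=0$ of $t\mapsto H^{2,0}(\{F+tG=0\})$ is, up to a nonzero constant, multiplication by $G$ from $R_{d-4}$ to $R_{2d-4}$.

\begin{proof}[Proof of Theorem~\ref{tFamily}]
For $t\ne\pm2$, neither $x_0^6+tx_0^3x_1^3+x_1^6$ nor $x_2^6+x_3^6$ has a repeated factor. So $S_t$ is smooth, and $T_{S_t}$ is decomposable by Proposition~\ref{pSextics}.

Over a small disc $\Delta$ around $0$, identify all the groups $H^2(S_t,\Z)$ with $H=H^2(S_0,\Z)$. Consider the holomorphic period map
\[
\wp\colon\Delta\to\operatorname{Gr}(10,H\otimes\C),\qquad \wp(t)=H^{2,0}(S_t).
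\]
The Jacobian ring of $S_0$ is $\C[x_0,\dots,x_3]/(x_0^5,\dots,x_3^5)$, in which $x_0^3x_1^3\cdot x_2^2\neq0$. Hence $\wp'(0)\ne0$, and after shrinking $\Delta$ we may assume that $\wp$ is injective.

Fix $s\in\Delta$. An isomorphism of Hodge structures $T_{S_s}\to T_{S_t}$ with $t\in\Delta$ gives a homomorphism $T_{S_s}\to H$ whose complexification maps $\wp(s)$ onto $\wp(t)$. There are only countably many homomorphisms $T_{S_s}\to H$, so this happens for only countably many $t$. Since $\Delta$ is uncountable, uncountably many isomorphism classes occur.
\end{proof}

\begin{remark}
It is asked in \cite[\S1]{ABB} whether every counterexample to Conjecture~\ref{cKulikov} can be defined over $\overline{\Q}$. Up to isomorphism, only countably many surfaces can be so defined, so Theorem~\ref{tFamily} gives a negative answer, even among smooth sextics.
\end{remark}

\begin{thebibliography}{99}

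\bibitem{ABB}
A.~Auel, C.~B\"ohning, and H.-C.~Graf von Bothmer, \emph{The transcendental lattice of the sextic Fermat surface}, Math. Res. Lett. \textbf{20} (2013), 1017--1031. Statements are cited from the 2013 preprint, arXiv:1306.6798.

\bibitem{Beauville}
A.~Beauville, \emph{Some surfaces with maximal Picard number}, J. \'Ec. polytech. Math. \textbf{1} (2014), 101--116.

\bibitem{Huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{KKPY}
L.~Katzarkov, M.~Kontsevich, T.~Pantev, and T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem{Kulikov}
V.~S.~Kulikov, \emph{A remark on the nonrationality problem for generic cubic fourfolds}, Math. Notes \textbf{83} (2008), 57--64.

\bibitem{Looijenga}
E.~Looijenga, \emph{Fermat varieties and the periods of some hypersurfaces}, arXiv:1005.1733.

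\bibitem{Nikulin}
V.~V.~Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. \textbf{38} (1979), 75--137.

\bibitem{Pedrini}
C.~Pedrini, \emph{On the rationality and the finite dimensionality of a cubic fourfold}, arXiv:1701.05743.

\bibitem{Pham}
F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965), 333--367.

\bibitem{Shioda}
T.~Shioda, \emph{The Hodge conjecture for Fermat varieties}, Math. Ann. \textbf{245} (1979), 175--184.

\bibitem{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem{Zarhin}
Yu.~G.~Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. \textbf{341} (1983), 193--220.

\end{thebibliography}

\end{document}
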